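\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\vnm}{V_{n,m}}
\newcommand{\vnk}{V_{n,k}}
\newcommand{\gm}{\Gamma_m}
\newcommand{\fd}{\overset{*}{F}{}_{\!m,k}}
\newcommand{\cd}{\overset{*}{\mathscr{C}}{}_{m,k}^{\alpha}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Funk transform on Stiefel manifolds]
{Injectivity and Inversion of the Funk Transform on Stiefel and
Grassmann Manifolds: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rubin, the higher-rank Funk transform annihilates an
integrable function on the Stiefel manifold $\vnm$ exactly when the right
$O(m)$-average of this function is zero. We deduce the theorem from the
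Euclidean Fourier inversion formula and one average over rotations, which
together give an explicit right inverse of the dual transform. No
representation theory, analytic continuation, or Jacobian is needed. We also
give a short self-contained proof of the inversion formula from which the
theorem was originally derived.
\end{abstract}

\maketitle

\centerline{CONTENTS}

1. Introduction.

2. Preliminaries.

3. The kernel of the higher-rank Funk transform.

4. Inversion by the normalized cosine transform.

5. Appendix.

\section{Introduction}

\subsection{History and motivation}
We begin with the problem and the known ways of solving it.

{\bf 1.} P. Funk \cite{F} recovered an even function on $S^2$ from its means
over great circles; see \cite{Hel} for higher dimensions. Let $\vnm$ be the
manifold of real $n\times m$ matrices with orthonormal columns, and let a
prime denote transposition. For $k+m\le n$, B. Rubin \cite{R10} defined the
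{\it higher-rank Funk transform}
\begin{equation}\label{funk}
(F_{m,k}f)(u)=\int_{\{v\in\vnm:\ u'v=0\}}f(v)\,d_uv,\qquad u\in\vnk,
\end{equation}
where $d_uv$ is the invariant probability measure. On right $O(m)$-invariant
functions this is the Radon transform from the Grassmannian $G_{n,m}$ to
$G_{n,n-k}$, which averages over the $m$-dimensional subspaces of a given
$(n-k)$-dimensional one.

{\bf 2.} Injectivity of this Radon transform for $m\le k\le n-m$ has been
obtained in several ways. Gelfand, Graev, and Ro\c{s}u \cite{GGR} used the
kappa operator and Crofton symbols. Grinberg \cite{Gri} computed on highest
weight vectors, which requires the decomposition of $L^2(G_{n,m})$ into
irreducible representations. Kakehi \cite{Ka} and Sahi and Zhang \cite{SZ}
worked with invariant differential operators. Grinberg and Rubin \cite{GR}
and Zhang \cite{Zh} used G{\aa}rding--Gindikin fractional integrals.

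{\bf 3.} In \cite{R10} the kernel of $F_{m,k}$ on $L^1(\vnm)$ is found by
identifying the inverse operator with an analytically continued cosine
transform. The proof passes through a Fourier functional equation in $m$
complex parameters and a series of composition formulas. The shortest version
of this argument known to us is in the sequel \cite{R11}; see also
\cite{OPR,R20}. It combines a composition formula from \cite{R10} with the
continuation of the sine transform, and the latter rests on two results about
matrix zeta integrals quoted from \cite{R06}.

{\bf 4.} Our tools are old. The link between the Funk and Fourier transforms
for $m=1$ is due to Semyanistyi \cite{Se}. The extension of a function from
$\vnm$ to the matrix space by a radial cut-off is taken from
\cite{R10,R11}; similar integrals over fibres are familiar from the theory of
zeta integrals \cite{GJ}. Formula \eqref{slice} below is a case of the
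projection-slice theorem; cf. \cite{OR}. The closest predecessors of our
Theorem \ref{right} are Theorem 5.10 and Corollary 5.12 of \cite{R10}; for
$k=m$ it is in substance the dual form of that corollary. Those statements
are derived from the Fourier transform of the Riesz distribution and serve as
steps toward inversion formulas. Our point is that the slice formula
alone, averaged over rotations, settles injectivity for every admissible $k$.

\subsection{Plan of the paper and main results}
Section 2 fixes the notation. For $f\in L^1(\vnm)$ we write
\[
\tilde f(v)=\int_{O(m)}f(v\gamma)\,d\gamma .
\]
In Section 3 we prove the main theorem, which is \cite[Theorem 1.1]{R10}.

\begin{theorem}\label{main}
If $1\le m\le k\le n-m$, then
\[
\ker F_{m,k}=\{f\in L^1(\vnm):\ \tilde f=0\ \text{a.e.}\}.
\]
\end{theorem}

The idea is to write every smooth function on $G_{n,m}$ as the dual Funk
transform of an explicit absolutely convergent integral. The proof of
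Theorem \ref{main} is complete at the end of Section 3 and uses nothing from
the later sections.

In Section 4 we treat the inversion formula that underlies Theorem
\ref{main} in \cite{R10}. With the notation of Section 2, the normalized dual
cosine transform is
\begin{gather*}
(\cd\varphi)(v)=\delta(\alpha)\int_{\vnk}\varphi(u)\,|u'v|_m^{\alpha-k}\,d_*u,\\
\delta(\alpha)=\frac{\gm(m/2)\,\gm((k-\alpha)/2)}{\gm(n/2)\,\gm(\alpha/2)},
\end{gather*}
where $\re\alpha>m-1$ and $\alpha$ is not a pole of $\delta$.

\begin{theorem}\label{inv}
Let $1\le m\le k\le n-m$, $f\in L^1(\vnm)$, and $\omega\in C^\infty(\vnm)$.
The function $\alpha\mapsto(\cd F_{m,k}f,\omega)$ extends meromorphically to
$\mathbb C$, is regular at $\alpha=m+k-n$, and
\begin{equation}\label{invf}
\underset{\alpha=m+k-n}{a.c.}(\cd F_{m,k}f,\omega)
=\frac{\gm((n-m)/2)}{\gm(k/2)}\,(\tilde f,\omega).
\end{equation}
\end{theorem}

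For right $O(m)$-invariant $f$ this is \cite[Theorem 6.6]{R10}. Here we keep
the idea of \cite{R11} to pass to a zeta integral, but shorten the argument.
The left-hand side of \eqref{invf} is reduced to one scalar integral, so that
the sine transform and the composition formulas are not needed. The required
facts about the zeta integral are proved on the spot by calculus in one
variable. The Appendix evaluates the constant. No result of the cited papers
is used in any of the proofs.

\section{Preliminaries}

\subsection{Notation and conventions}
From now on $1\le m\le k\le n-m$ and
\[
N=n-m,\qquad\text{so that}\qquad m\le k\le N.
\]
The space $\M_{p,m}$ of real $p\times m$ matrices carries the Lebesgue
measure and the Euclidean norm $\|y\|=(\tr y'y)^{1/2}$. We put
$|y|_m=\det(y'y)^{1/2}$. The Fourier transform is
$\hat\phi(y)=\int e^{i\tr(y'x)}\phi(x)\,dx$, and $\mathcal S$ is the Schwartz
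class. Haar measures on compact groups have mass one, $d_*v$ is the invariant
probability measure on a Stiefel manifold, and
$(f,\omega)=\int f\omega\,d_*v$. Clearly,
$(\tilde f,\omega)=(f,\tilde\omega)$. We write $a.c.$ for analytic
continuation and
\[
\gm(z)=\pi^{m(m-1)/4}\prod_{j=1}^m\Gamma\Big(z-\frac{j-1}{2}\Big).
\]

If $p\ge m$, almost every $y\in\M_{p,m}$ has rank $m$, and then
$y(y'y)^{-1/2}\in V_{p,m}$. Since $O(p)$ is transitive on $V_{p,m}$, such $y$
satisfy
$\int_{O(p)}\Phi(\gamma y)\,d\gamma
=\int_{V_{p,m}}\Phi(\theta(y'y)^{1/2})\,d_*\theta$.
Integration in $y$ gives, for nonnegative or integrable $\Phi$,
\begin{equation}\label{rot}
\int_{\M_{p,m}}\Phi(y)\,dy
=\int_{\M_{p,m}}dy\int_{V_{p,m}}\Phi\big(\theta\,(y'y)^{1/2}\big)\,d_*\theta .
\end{equation}

\subsection{Extension to the matrix space}
Fix a smooth function $\chi\ge0$ with compact support in the open cone of
positive definite $m\times m$ matrices, normalized by
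$\int_{\M_{m,m}}\chi(a'a)\,da=1$. For $\omega\in C^\infty(\vnm)$ set
\[
(E\omega)(x)=\chi(x'x)\,\omega\big(x(x'x)^{-1/2}\big),\qquad x\in\M_{n,m},
\]
with the value $0$ when $x$ has rank less than $m$. Then
$E\omega\in C_c^\infty(\M_{n,m})$. Applying \eqref{rot} with $p=m$, when
$V_{m,m}=O(m)$, we get
\begin{equation}\label{fibre}
\int_{\M_{m,m}}(E\omega)(va)\,da=\tilde\omega(v),\qquad v\in\vnm .
\end{equation}

\section{The Kernel of the Higher-Rank Funk Transform}

\subsection{Definitions and duality}
The dual transform $(\fd\psi)(v)$ is the mean of $\psi$ over the frames
$u\in\vnk$ with $u'v=0$. It depends only on the span of $v$. Let $G=O(n)$,
\[
u_0=\begin{bmatrix}I_k\\0\end{bmatrix}\in\vnk,\qquad
v_0=\begin{bmatrix}0\\I_m\end{bmatrix}\in\vnm,
\]
and let $L$ and $K\simeq O(N)$ be the stabilizers of $u_0$ and $v_0$ in $G$.
Since $u_0'v_0=0$, the two transforms are
\[
(F_{m,k}f)(gu_0)=\int_Lf(g\tau v_0)\,d\tau,\qquad
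(\fd\psi)(gv_0)=\int_K\psi(g\rho u_0)\,d\rho .
\]
By Fubini's theorem and the invariance of the Haar measure,
\begin{equation}\label{dual}
(F_{m,k}f,\psi)=\int_Gf(gv_0)\,\psi(gu_0)\,dg=(f,\fd\psi)
\end{equation}
for $f\in L^1(\vnm)$ and bounded measurable $\psi$. The same computation with
$|f|$ and $\psi=1$ shows that $F_{m,k}$ maps $L^1(\vnm)$ into $L^1(\vnk)$.

\subsection{A right inverse of the dual transform}
For $u\in\vnk$ let $u_{(m)}\in\vnm$ consist of the first $m$ columns of $u$.
This is where the assumption $m\le k$ enters.

\begin{theorem}\label{right}
Let $\omega\in C^\infty(\vnm)$ and $\phi=E\omega$. Then
\begin{equation}\label{psi}
\psi(u)=(2\pi)^{-Nm}\int_{\M_{N,m}}\hat\phi\big(u_{(m)}\,(y'y)^{1/2}\big)\,dy
\end{equation}
is a smooth function on $\vnk$, and $\fd\psi=\tilde\omega$.
\end{theorem}

\begin{proof}
We have $\hat\phi\in\mathcal S$ and $\|u_{(m)}(y'y)^{1/2}\|=\|y\|$. Hence the
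integral converges absolutely and can be differentiated in $u$ any number of
times.

Fix $v\in\vnm$ and complete it to an orthogonal matrix $[w,v]$, where
$w\in V_{n,N}$. The function
\[
b\mapsto\int_{\M_{m,m}}\phi(wb+va)\,da
\]
belongs to $C_c^\infty(\M_{N,m})$. Its Fourier transform is
$y\mapsto\hat\phi(wy)$, because $(b,a)\mapsto wb+va$ is an isometry onto
$\M_{n,m}$. By \eqref{fibre}, its value at $b=0$ is $\tilde\omega(v)$. Thus
Fourier inversion gives
\begin{equation}\label{slice}
\tilde\omega(v)=(2\pi)^{-Nm}\int_{\M_{N,m}}\hat\phi(wy)\,dy,
\end{equation}
and, by \eqref{rot},
\[
\tilde\omega(v)=\int_{V_{N,m}}\Big[(2\pi)^{-Nm}\int_{\M_{N,m}}
\hat\phi\big(w\theta\,(y'y)^{1/2}\big)\,dy\Big]\,d_*\theta .
\]
Here $w\theta$ is uniformly distributed over the $m$-frames orthogonal to
$v$. So is $u_{(m)}$, when $u$ is uniformly distributed over the $k$-frames
orthogonal to $v$. The right-hand side is therefore $(\fd\psi)(v)$.
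\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in L^1(\vnm)$ and $\omega\in C^\infty(\vnm)$. With $\psi$ from
\eqref{psi}, the duality \eqref{dual} yields
\begin{equation}\label{weak}
(\tilde f,\omega)=(f,\tilde\omega)=(f,\fd\psi)=(F_{m,k}f,\psi).
\end{equation}
As $\omega$ is arbitrary, $F_{m,k}f=0$ implies $\tilde f=0$ a.e. Conversely,
let $\tilde f=0$. For every bounded $\psi$ the function $\fd\psi$ is right
$O(m)$-invariant, so $(F_{m,k}f,\psi)=(f,\fd\psi)=(\tilde f,\fd\psi)=0$.
Hence $F_{m,k}f=0$ a.e.
\end{proof}

\begin{remark}
Equality \eqref{weak} is itself an inversion formula in the weak sense, and
all integrals in it converge absolutely. Averaging $\psi$ over the right
action of $O(k)$ does not change $\fd\psi$. Hence $\fd$ maps
$C^\infty(G_{n,k})$ onto $C^\infty(G_{n,m})$, and the Radon transform is
injective even on distributions on $G_{n,m}$.
\end{remark}

\section{Inversion by the Normalized Cosine Transform}

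\subsection{A zeta integral}
The following statement is known \cite[Lemma 4.2 and Theorem 4.4]{R06}. The
continuation by triangular coordinates is the standard one used there. We
find the value at the origin by permuting the columns.

\begin{lemma}\label{zeta}
Let $p\ge m$ and $\Phi\in\mathcal S(\M_{p,m})$. The integral
\[
Z_\beta(\Phi)=\frac1{\gm(\beta/2)}\int_{\M_{p,m}}\Phi(y)\,|y|_m^{\beta-p}\,dy
\]
converges absolutely for $\re\beta>m-1$ and extends to an entire function of
$\beta$. With $c_p=\pi^{pm/2}/\gm(p/2)$,
\begin{equation}\label{zval}
Z_\beta(e^{-\|y\|^2})=c_p\quad\text{for all }\beta,\qquad
Z_0(\Phi)=c_p\,\Phi(0).
\end{equation}
\end{lemma}

\begin{proof}
By the Gram--Schmidt process, $y=\theta t$, where $\theta\in V_{p,m}$ and $t$
is upper triangular with diagonal entries $s_j>0$. The column $y_j$ has
Cartesian coordinates $t_{i,j}$, $i<j$, along $\theta_1,\dots,\theta_{j-1}$,
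and polar coordinates $s_j,\theta_j$ in the remaining $p-j+1$ dimensions.
Hence $dy$ is a constant multiple of $\prod_js_j^{p-j}\,dt\,d_*\theta$, while
$|y|_m=\prod_js_j$. For $s\in\mathbb R^m$ let $A(s)$ be the integral of
$\Phi(\theta t)$ over $\theta$ and all $t_{i,j}$, $i<j$. Then
\begin{equation}\label{prod}
Z_\beta(\Phi)=c\int_{\mathbb R_+^m}A(s)\prod_{j=1}^m
\frac{s_j^{\mu_j-1}}{\Gamma(\mu_j/2)}\,ds,\qquad \mu_j=\beta-j+1,
\end{equation}
with $c=c(p,m)$. Since $\|\theta t\|=\|t\|$, we have
$A\in\mathcal S(\mathbb R^m)$, and the integral converges absolutely for
$\re\beta>m-1$. Changing the signs of $\theta_j$ and of the $j$th row of $t$,
we see that $A$ is even in each $s_j$.

The operators $D_j=-(2s_j)^{-1}\partial/\partial s_j$ preserve the class of
Schwartz functions that are even in each variable. Integration by parts
shows that \eqref{prod} is unchanged when $A$ and $\mu_j$ are replaced by
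$D_jA$ and $\mu_j+2$. Repeating this step, we continue $Z_\beta(\Phi)$ to all
of $\mathbb C$.

For the Gaussian, $A(s)$ is a multiple of $e^{-|s|^2}$, so \eqref{prod} does
not depend on $\beta$. Taking $\beta=p$ gives the first equality in
\eqref{zval}.

To reach $\beta=0$, apply the step once for $j=1$ and $m$ times for each
$j>1$. With $B=(D_2\cdots D_m)^mA$, the integral in $s_1$ at $\beta=0$ is
\[
\int_0^\infty(D_1B)(s)\,s_1\,ds_1=\tfrac12\,B(0,s_2,\dots,s_m).
\]
As $y_1=s_1\theta_1$, it follows that $Z_0(\Phi)=0$ whenever $\Phi$ vanishes
on $\{y_1=0\}$. But $Z_\beta$ is invariant under permutations of the columns,
so the same holds with any $y_j$ in place of $y_1$. Now put
\[
\Phi_j(y)=e^{-|y_1|^2-\dots-|y_j|^2}\,\Phi(0,\dots,0,y_{j+1},\dots,y_m),
\qquad 0\le j\le m.
\]
The difference $\Phi_{j-1}-\Phi_j$ vanishes on $\{y_j=0\}$. Hence
$Z_0(\Phi)=Z_0(\Phi_m)=c_p\,\Phi(0)$.
\end{proof}

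\subsection{The inversion formula}
For $H\in C^\infty(\vnm)$ and $\re\alpha>m-1$ let
\[
I_\alpha(H)=\int_{\vnm}H(w)\,|u_0'w|_m^{\alpha-k}\,d_*w .
\]
By Lemma \ref{aux} in the Appendix, this integral converges absolutely and
$I_\alpha(1)=a_n(\alpha)$, where $a_p(\alpha)$ is given by \eqref{ap}. We set
$\alpha_0=m+k-n=k-N$.

\begin{lemma}\label{ratio}
Suppose that $H(\rho w)=H(w)$ for all $\rho\in K$. Then
$I_\alpha(H)/I_\alpha(1)$ extends meromorphically to $\mathbb C$, is regular
at $\alpha_0$, and takes there the value $\tilde H(v_0)$.
\end{lemma}

\begin{proof}
The function
\[
\Psi_H(y)=\int_{\M_{m,m}}(EH)\left(\begin{bmatrix}y\\a\end{bmatrix}\right)da
\]
belongs to $C_c^\infty(\M_{N,m})$ and is left $O(N)$-invariant. By
\eqref{fibre}, $\Psi_H(0)=\tilde H(v_0)$. For real $\alpha>m-1$ we compute
\[
J=\int_{\M_{n,m}}(EH)(x)\,|u_0'x|_m^{\alpha-k}\,dx
\]
in two ways. By \eqref{rot},
\[
J=I_\alpha(H)\int_{\M_{n,m}}\chi(x'x)\,|x|_m^{\alpha-k}\,dx .
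\]
On the other hand, $k\le N$, so $u_0'x$ involves only the block $y$ formed by
the first $N$ rows of $x$. Integrating out the other rows and using
\eqref{avg} with $p=N$, we get
\[
J=a_N(\alpha)\int_{\M_{N,m}}\Psi_H(y)\,|y|_m^{\alpha-k}\,dy
=a_N(\alpha)\,\gm\Big(\frac{\alpha-\alpha_0}2\Big)\,Z_{\alpha-\alpha_0}(\Psi_H).
\]
The factors that do not involve $H$ are positive. Dividing by the same
equalities for $H=1$, we obtain
\[
\frac{I_\alpha(H)}{I_\alpha(1)}
=\frac{Z_{\alpha-\alpha_0}(\Psi_H)}{Z_{\alpha-\alpha_0}(\Psi_1)} .
\]
By Lemma \ref{zeta}, the right-hand side is a quotient of entire functions.
At $\alpha_0$ its numerator is $c_N\tilde H(v_0)$ and its denominator is
$c_N\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Put
\[
H(w)=\int_Gf(gv_0)\,\omega(gw)\,dg .
\]
This function is smooth because $\omega$ is, and it is left $K$-invariant
because $K$ fixes $v_0$. Moreover,
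$\tilde H(v_0)=(f,\tilde\omega)=(\tilde f,\omega)$. For $\re\alpha>m-1$ the
function
\[
\psi_\alpha(u)=\int_{\vnm}\omega(w)\,|u'w|_m^{\alpha-k}\,d_*w
\]
is bounded, and
$\psi_\alpha(gu_0)=\int\omega(gw)\,|u_0'w|_m^{\alpha-k}\,d_*w$. Hence, by
Fubini's theorem and \eqref{dual},
\[
(\cd F_{m,k}f,\omega)=\delta(\alpha)\,(F_{m,k}f,\psi_\alpha)
=\delta(\alpha)\,I_\alpha(H).
\]
Inserting the value of $I_\alpha(1)$ from \eqref{ap}, we rewrite this as
\[
(\cd F_{m,k}f,\omega)
=\frac{\gm(m/2)\,\gm((k-\alpha)/2)}{\gm(k/2)\,\gm((\alpha+n-k)/2)}\cdot
\frac{I_\alpha(H)}{I_\alpha(1)} .
\]
The first factor is meromorphic, is regular at $\alpha_0$, and equals
$\gm((n-m)/2)/\gm(k/2)$ there. Lemma \ref{ratio} gives \eqref{invf}.
\end{proof}

\begin{remark}
The pointwise form of \eqref{invf} for smooth $f$, obtained in
\cite[Theorem 6.1]{R11}, follows in the same way. By $G$-equivariance it is
enough to consider the point $v_0$. The function
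$H(gv_0)=\int_Kf(\rho g'v_0)\,d\rho$ is well defined, smooth, and left
$K$-invariant, and $\tilde H(v_0)=\tilde f(v_0)$. For $\re\alpha>k$,
\eqref{dual} gives
\[
(\cd F_{m,k}f)(v_0)=\delta(\alpha)\int_Gf(gv_0)\,|u_0'g'v_0|_m^{\alpha-k}\,dg
=\delta(\alpha)\,I_\alpha(H),
\]
and Lemma \ref{ratio} applies again.
\end{remark}

\section{Appendix}

The integral below is well known, and so is its evaluation by means of a
Gaussian; cf. \cite[Section 8.2]{R10}.

\begin{lemma}\label{aux}
Let $m\le k\le p$, $u\in V_{p,k}$, and $\re\alpha>m-1$. Then
\begin{equation}\label{ap}
a_p(\alpha):=\int_{V_{p,m}}|u'\theta|_m^{\alpha-k}\,d_*\theta
=\frac{\gm(p/2)\,\gm(\alpha/2)}{\gm(k/2)\,\gm((\alpha+p-k)/2)},
\end{equation}
the integral being absolutely convergent. For every left $O(p)$-invariant
$\Phi\in\mathcal S(\M_{p,m})$,
\begin{equation}\label{avg}
\int_{\M_{p,m}}\Phi(y)\,|u'y|_m^{\alpha-k}\,dy
=a_p(\alpha)\int_{\M_{p,m}}\Phi(y)\,|y|_m^{\alpha-k}\,dy .
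\end{equation}
\end{lemma}

\begin{proof}
By a rotation we may assume that $u'y$ consists of the first $k$ rows of $y$.
Then the left-hand side of \eqref{avg} converges absolutely by Lemma
\ref{zeta}, applied on $\M_{k,m}$. Since
$|u'\theta(y'y)^{1/2}|_m=|u'\theta|_m\,|y|_m$, formula \eqref{rot} gives
\eqref{avg}. Now take $\Phi(y)=e^{-\|y\|^2}$. By \eqref{zval}, equality
\eqref{avg} becomes
\[
\pi^{(p-k)m/2}\,c_k\,\gm(\alpha/2)=a_p(\alpha)\,c_p\,\gm((\alpha+p-k)/2),
\]
which is \eqref{ap}. For real $\alpha$ all integrands in this computation are
nonnegative, so it also proves the absolute convergence.
\end{proof}

\end{document}
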